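\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Forb}{Forb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Multicolour containers from unions of rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falgas-Ravry--O'Connell--Str\"omberg--Uzzell proved a container theorem for edge-colourings of complete graphs that avoid a given family of patterns. They deduced it from a hypergraph container theorem of Saxton--Thomason.

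\noindent In this paper, we give a direct proof that takes about a page and quotes no other theorem. The container of a colour class is found by maximising a single quantity over unions of rectangles, and the forbidden patterns in a container are then counted one edge at a time. We obtain the theorem in full, with a smaller bound on the number of containers. The same argument applies to directed graphs and to uniform hypergraphs.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Notation and basic definitions}
We write $[n]=\{1,\dots,n\}$ and identify the edge set of the complete graph $K_n$ with
\[E=E(K_n):=\{(u,v)\,:\,1\leq u<v\leq n\},\]
often abbreviating $(u,v)$ to $uv$. We set $M:=|E|=\binom n2$. A \emph{graph} on $[n]$ is a subset of $E$. Throughout, $k\geq 2$ is an integer, and a \emph{$k$-colouring} of $K_n$ is a map $c\colon E\to[k]$. If $c$ is any function on $E$ and $A=\{x_1<\dots<x_N\}\subseteq[n]$, then the \emph{restriction} $c_{|A}$ is the function on $E(K_N)$ given by $c_{|A}(ab)=c(x_ax_b)$.

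A \emph{property} $\PP$ specifies a set $\PP_n$ of $k$-colourings of $K_n$ for each $n$. It is \emph{order-hereditary} if it is closed under restriction. The basic example is $\Forb(\FF)$, where $\FF$ is a set of $k$-colourings of $K_N$: this consists of the colourings that have no restriction in $\FF$.

\subsection{Background: hereditary properties and containers}
The study of the \emph{speed} $|\PP_n|$ of a property goes back to the work of Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} on graphs without large cliques. Erd\H{o}s, Frankl and R\"odl~\cite{EFR} treated an arbitrary forbidden subgraph, and Alekseev~\cite{Alekseev} and Bollob\'as--Thomason~\cite{BT} an arbitrary hereditary graph property. The hypergraph container theorems of Balogh--Morris--Samotij~\cite{BMS} and Saxton--Thomason~\cite{ST15} give a common explanation of such results: the objects to be counted lie inside a few larger objects, each of which contains few forbidden configurations.

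For colourings, these larger objects assign a list of colours to each edge, an idea due to Saxton--Thomason~\cite{ST15} and Balogh--Wagner~\cite{BW}. Falgas-Ravry, O'Connell, Str\"omberg and Uzzell~\cite[Theorem~2.6]{FOSU} proved a multicolour container theorem for every property $\Forb(\FF)$, and based general counting, characterisation and transference results on it. A slightly stronger formulation appears in~\cite{FOU}, and Terry~\cite{Terry} independently obtained closely related results.

\subsection{Background: short proofs of container theorems}\label{subsection: short proofs}
The proof in~\cite{FOSU,FOU} encodes colourings as independent sets in an auxiliary hypergraph, makes that hypergraph linear by random sparsification, and applies the container theorem for linear hypergraphs of Saxton and Thomason~\cite{ST16}. The latter is proved by iterating a randomised construction that originates in~\cite{ST12}.

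One can avoid sparsification by estimating codegrees and using a general container theorem, for which several short proofs are now available. Bernshteyn, Delcourt, Towsner and Tserunyan~\cite{BDTT} gave a nonalgorithmic proof in about four pages. Nenadov and Pham~\cite{NP} combine a greedy algorithm with induction on the uniformity, and iterate the resulting lemma. Campos and Samotij~\cite{CS} gave two proofs. One runs an algorithm that tracks the weights of links in an evolving hypergraph. The other runs an algorithm guided by the hard-core model, whose output is converted into a bound on the number of edges in a container by an inequality for decreasing families and by Janson's inequality. These are the simplest routes to the multicolour theorem that we know of.

\subsection{Contributions of this paper}
We prove the multicolour container theorem, in the stronger form of~\cite{FOU}, from first principles. There is no auxiliary hypergraph, codegree estimate, random choice or container algorithm, and the containers do not need to be refined. The proof consists of two observations.
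\begin{enumerate}[(i)]
\item For $L\geq1$, every graph $G$ lies in one of at most $(12L)^{M/L}$ graphs $D$, in such a way that between any two vertex sets $D$ has at most $L$ times as many edges as $G$, plus $Ln$.
\item Replacing $G$ by $D$ at one edge of an $N$-vertex pattern multiplies the number of copies of the pattern by at most $L$, up to an additive error of $Ln^{N-1}$.
\end{enumerate}
For $N\geq 3$ and $r=\binom N2$, this improves the bound of~\cite{FOSU,FOU} on the logarithm of the number of containers from $O(n^{2-1/(2r-1)})$ to $O(n^{2-1/r}\log n)$.

The ingredients have clear precedents. The closest is the construction of Saxton and Thomason~\cite{ST12,ST16}, from which we take the shape of our containers: delete a set that has a short description and barely meets the object to be covered, and then put the intersection back. Approximating a graph by a few rectangles, so that no further rectangle helps, is the idea behind the weak regularity lemma of Frieze and Kannan~\cite{FK}, and (i) may be read as a one-sided, multiplicative variant of that lemma. Discarding sparse pairs is also familiar from the regularity method, as in~\cite{EFR}. Observation~(ii) is the edge-by-edge proof of the counting lemma for the cut norm, see Lov\'asz and Szegedy~\cite{LS}, adapted to multiplicative errors. What we add is statement~(i), its proof by one maximisation, and the fact that it suffices for a container theorem with a power saving.

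\subsection{Structure of the paper}
Section~\ref{subsection: definitions} contains the definitions we need, and Section~\ref{subsection: containers} the statement and complete proof of the container theorem (Theorem~\ref{theorem: containers}). In Section~\ref{subsection: speed} we recover its consequences for general order-hereditary properties. Section~\ref{section: other} deals with directed graphs and hypergraphs, and Section~\ref{section: concluding} with the limits of the method.

\section{Multicolour containers}

\subsection{Key definitions: templates and envelopes}\label{subsection: definitions}
Our first two definitions follow~\cite{FOSU,FOU}.

\begin{definition}[Template]
A \emph{template} $t$ for $K_n$ assigns a nonempty \emph{palette} $t(e)\subseteq[k]$ to every $e\in E$. Its \emph{realisations} are the colourings $c$ with $c(e)\in t(e)$ for all $e$, and $\langle t\rangle$ denotes the set of these. For templates $s$ and $t$ for $K_n$, we write $s\leq t$ if $s(e)\subseteq t(e)$ for all $e$.
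\end{definition}

A template $t$ is determined by its $k$ \emph{colour classes}, the graphs $t^i:=\{e\in E: i\in t(e)\}$.

\begin{definition}[Container family]\label{definition: container family}
A set $\TT$ of templates for $K_n$ is a \emph{container family} for $\PP_n$ if every template $s$ with $\langle s\rangle\subseteq\PP_n$ satisfies $s\leq t$ for some $t\in\TT$.
\end{definition}

This is the definition used in~\cite{FOU}. Taking all palettes of $s$ to be singletons gives $\PP_n\subseteq\bigcup_{t\in\TT}\langle t\rangle$, which is the requirement in~\cite{FOSU}.

We shall build containers by enlarging each colour class separately, in the following controlled way.

\begin{definition}[Rectangle, envelope]
A \emph{rectangle} is a graph of the form $E\cap(S\times T)$, where $S$ and $T$ are arbitrary subsets of $[n]$. Given a real number $L\geq1$, a graph $D$ is an \emph{$L$-envelope} of a graph $G$ if $G\subseteq D$ and
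\begin{equation}\label{eq: envelope}
|D\cap R|\leq L\bigl(|G\cap R|+n\bigr)\qquad\text{for every rectangle }R.
\end{equation}
\end{definition}

\subsection{Containers}\label{subsection: containers}

\begin{theorem}\label{theorem: containers}
Let $k\geq2$, $N\in\N$ and $\varepsilon>0$, and put $r=\binom N2$. There are $C_0,n_0>0$, depending only on $(\varepsilon,k,N)$, with the following property. For every set $\FF$ of $k$-colourings of $K_N$ and every $n\geq n_0$, there is a set $\TT$ of templates for $K_n$ such that:
\begin{enumerate}[(i)]
\item $\TT$ is a container family for $\Forb(\FF)_n$;
\item for every $t\in\TT$, at most $\varepsilon\binom nN$ pairs $(A,f)$, with $A$ an $N$-subset of $[n]$ and $f\in\FF$, satisfy $f\in\langle t_{|A}\rangle$;
\item $|\TT|\leq k^{C_0n^{-1/(2r-1)}\binom n2}$.
\end{enumerate}
If $N\geq3$, then $n^{-1/(2r-1)}$ may be replaced by $n^{-1/r}\log n$ in (iii).
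\end{theorem}

We shall deduce the theorem from two lemmas. The first says that a small family of graphs provides envelopes for all graphs.

\begin{lemma}[Few envelopes]\label{lemma: envelopes}
For every $n\geq 2$ and $L\geq1$, there is a family $\DD$ of at most $(12L)^{M/L}$ graphs on $[n]$ such that every graph on $[n]$ has an $L$-envelope in $\DD$.
\end{lemma}

\begin{proof}
Given a graph $G$, choose an integer $j\geq0$ and a union $U$ of $j$ rectangles so as to maximise
\begin{equation}\label{eq: objective}
|U|-L\bigl(|U\cap G|+jn\bigr).
\end{equation}
This quantity is zero for $j=0$ and negative for $j>M$, so the maximum exists and is nonnegative. Set
\[D:=(E\setminus U)\cup(U\cap G).\]
Clearly $G\subseteq D$. If $R$ is a rectangle, then passing from $(j,U)$ to $(j+1,U\cup R)$ does not increase~\eqref{eq: objective}, which means that
\[|R\setminus U|\leq L\bigl(|(R\setminus U)\cap G|+n\bigr).\]
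Adding the inequality $|R\cap U\cap G|\leq L|R\cap U\cap G|$ gives~\eqref{eq: envelope}. Thus $D$ is an $L$-envelope of $G$.

It remains to count the graphs $D$ that arise. As the maximum is nonnegative, both $jn$ and $|U\cap G|$ are at most $M/L$. There are at most $4^n$ rectangles, one of which is empty, so there are at most $(4^n)^{\lfloor M/(Ln)\rfloor}\leq 4^{M/L}$ possibilities for $U$. The number of possibilities for $U\cap G$ is at most
\[\sum_{z\leq M/L}\binom Mz\leq L^{M/L}\Bigl(1+\frac1L\Bigr)^M\leq(3L)^{M/L}.\]
These two sets determine $D$.
\end{proof}

The second lemma says that envelopes create few new copies of any pattern. Given a list $\mathbf G=(G_{ab})_{ab\in E(K_N)}$ of graphs on $[n]$, let $\kappa(\mathbf G)$ be the number of tuples $(x_1,\dots,x_N)\in[n]^N$ with $(x_a,x_b)\in G_{ab}$ for all $a<b$. Since each $G_{ab}$ is a subset of $E$, every such tuple is strictly increasing.

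\begin{lemma}[Counting]\label{lemma: counting}
If $\mathbf G'$ is obtained from $\mathbf G$ by replacing one entry $G_{ab}$ with an $L$-envelope $D$ of $G_{ab}$, then $\kappa(\mathbf G')\leq L\bigl(\kappa(\mathbf G)+n^{N-1}\bigr)$.
\end{lemma}

\begin{proof}
Fix all coordinates except $x_a$ and $x_b$. No condition imposed by the other entries of the list involves both $x_a$ and $x_b$, so the pairs $(x_a,x_b)$ satisfying all these conditions form a product set $S\times T$, possibly empty. Let $R=E\cap(S\times T)$. Our choice of the fixed coordinates contributes $|G_{ab}\cap R|$ to $\kappa(\mathbf G)$ and $|D\cap R|$ to $\kappa(\mathbf G')$. Now sum~\eqref{eq: envelope} over all $n^{N-2}$ choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: containers}]
If $N\leq2$, then $\Forb(\FF)_n$ is either empty or equal to $\langle t\rangle$ for a single template $t$, and we take $\TT=\emptyset$ or $\TT=\{t\}$ accordingly. So let $N\geq3$, and set
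\[\delta:=\frac{\varepsilon}{rk^rN^N},\qquad n_0:=\max(N,1/\delta),\qquad L:=(\delta n)^{1/r}\geq1.\]
Let $\DD$ be the family from Lemma~\ref{lemma: envelopes}. For each template $s$ with $\langle s\rangle\subseteq\Forb(\FF)_n$, replace every colour class $s^i$ by an $L$-envelope $t^i\in\DD$. This defines a template $t\geq s$. Let $\TT$ be the set of templates so obtained. Then (i) holds.

For (ii), take $s$ and $t$ as above and let $f\in\FF$. Consider the lists $\mathbf G=(s^{f(ab)})_{ab}$ and $\mathbf D=(t^{f(ab)})_{ab}$. The numbers $\kappa(\mathbf G)$ and $\kappa(\mathbf D)$ count the $N$-sets $A$ with $f\in\langle s_{|A}\rangle$ and with $f\in\langle t_{|A}\rangle$, respectively. Every realisation of $s_{|A}$ extends to a realisation of $s$, which avoids $f$, so $\kappa(\mathbf G)=0$. Changing $\mathbf G$ into $\mathbf D$ one entry at a time and applying Lemma~\ref{lemma: counting} at each of the $r$ steps, we get
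\[\kappa(\mathbf D)\leq(L+L^2+\dots+L^r)\,n^{N-1}\leq rL^rn^{N-1}=r\delta n^N.\]
As $|\FF|\leq k^r$, the number of pairs in (ii) is at most $k^rr\delta n^N=\varepsilon(n/N)^N\leq\varepsilon\binom nN$.

Finally, for a suitable $C_0=C_0(\varepsilon,k,N)$,
\[|\TT|\leq|\DD|^k\leq(12L)^{kM/L}\leq k^{C_0n^{-1/r}(\log n)\binom n2}.\]
Since $r\geq3$, we have $n^{-1/r}\log n=O(n^{-1/(2r-1)})$, and (iii) follows after enlarging $C_0$.
\end{proof}

\begin{remark}
The family $\DD$ depends only on $n$ and $L$, and the passage from $s$ to $t$ makes no reference to $\FF$. Hence the same $t$ works for all patterns at once, including those that do occur in $s$: for any $N\geq2$ and any colouring $f$ of $K_N$, Lemma~\ref{lemma: counting} gives $\kappa(\mathbf D)\leq L^r\bigl(\kappa(\mathbf G)+rn^{N-1}\bigr)$.
\end{remark}

\subsection{Extremal entropy and the speed of order-hereditary properties}\label{subsection: speed}
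For completeness, we derive the container and counting results for general properties~\cite[Corollaries~2.14 and~2.15]{FOSU}. Only a standard averaging argument is needed.

Let $\PP$ be an order-hereditary property with every $\PP_n$ nonempty. As in~\cite{FOSU}, the \emph{entropy} of a template is $\Ent(t):=\sum_e\log_k|t(e)|$, so that $|\langle t\rangle|=k^{\Ent(t)}$, and $\ex(n,\PP)$ is the largest entropy of a template with $\langle t\rangle\subseteq\PP_n$. All edges lie in the same number of $N$-sets, so for $2\leq N\leq n$,
\begin{equation}\label{eq: averaging}
\frac{\Ent(t)}{\binom n2}=\frac1{\binom nN}\sum_{|A|=N}\frac{\Ent(t_{|A})}{\binom N2}.
\end{equation}
If $\langle t\rangle\subseteq\PP_n$, then $\langle t_{|A}\rangle\subseteq\PP_N$ for every $N$-set $A$. Thus~\eqref{eq: averaging} shows that $\ex(n,\PP)/\binom n2$ is nonincreasing. We denote its limit by $\pi(\PP)$.

\begin{corollary}\label{corollary: hereditary}
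Let $\PP$ be as above, and fix $\varepsilon>0$ and $m\in\N$. For all sufficiently large $n$, there is a container family $\TT$ for $\PP_n$ with $|\TT|\leq k^{\varepsilon\binom n2}$ such that every $t\in\TT$ satisfies:
\begin{enumerate}[(i)]
\item $\Ent(t)\leq(\pi(\PP)+\varepsilon)\binom n2$;
\item $\langle t_{|B}\rangle\subseteq\PP_m$ for all but at most $\varepsilon\binom nm$ of the $m$-sets $B\subseteq[n]$.
\end{enumerate}
Consequently $k^{\pi(\PP)\binom n2}\leq|\PP_n|\leq k^{(\pi(\PP)+2\varepsilon)\binom n2}$.
\end{corollary}

\begin{proof}
Choose $N\geq\max(m,2)$ with $\ex(N,\PP)\leq(\pi(\PP)+\varepsilon/2)\binom N2$, and let $\FF$ consist of the colourings of $K_N$ outside $\PP_N$. Then $\PP_n\subseteq\Forb(\FF)_n$, so Theorem~\ref{theorem: containers}, applied with $\varepsilon/2$, gives a container family $\TT$ for $\PP_n$ of the required size once $n$ is large.

Fix $t\in\TT$, and call a set $A$ \emph{bad} if $\langle t_{|A}\rangle\not\subseteq\PP_{|A|}$. The proportion of $N$-sets that are bad is at most $\varepsilon/2$. In~\eqref{eq: averaging}, the summand is at most $1$ if $A$ is bad and at most $\pi(\PP)+\varepsilon/2$ otherwise, which gives (i). Every superset of a bad set is bad, so the proportion of bad $m$-sets is at most the proportion of bad $N$-sets, which gives (ii). The last assertion follows from $k^{\ex(n,\PP)}\leq|\PP_n|\leq\sum_{t\in\TT}k^{\Ent(t)}$.
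\end{proof}

\section{Other discrete structures}\label{section: other}

\subsection{Directed graphs}
A directed graph on $[n]$ is described by recording, for each pair $u<v$, which of the two possible arcs are present. As observed in~\cite{FOSU}, this turns hereditary properties of directed graphs, oriented graphs and tournaments into order-hereditary properties with $k=4$, $3$ and $2$ respectively. Our proof assumes no symmetry of $\FF$, so Theorem~\ref{theorem: containers} and Corollary~\ref{corollary: hereditary} apply to all three as they stand.

\subsection{Hypergraphs}
Fix $l\geq2$, and identify the edge set of the complete $l$-uniform hypergraph $K_n^{(l)}$ with the set $E$ of strictly increasing $l$-tuples from $[n]$, so that now $M=\binom nl$. Colourings, restrictions, templates and container families are defined as before.

\begin{theorem}
Let $N>l$ and $r=\binom Nl$. Then Theorem~\ref{theorem: containers} holds for $k$-colourings of $K_n^{(l)}$, with constants that may also depend on $l$, and with (iii) replaced by $|\TT|\leq k^{C_0n^{-1/r}(\log n)\binom nl}$.
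\end{theorem}

\begin{proof}
Write $y^{(i)}$ for the tuple $y$ with its $i$th entry deleted. A rectangle is now a set of the form
\[\{y\in E\,:\,y^{(i)}\in S_i\text{ for all }i\in[l]\},\qquad S_1,\dots,S_l\subseteq[n]^{l-1}.\]
There are at most $2^{ln^{l-1}}$ of these. Replace $n$ by $n^{l-1}$ in~\eqref{eq: envelope} and~\eqref{eq: objective}. The proof of Lemma~\ref{lemma: envelopes} then gives $jn^{l-1}\leq M/L$, and hence a family of at most $(3\cdot2^lL)^{M/L}$ envelopes.

In Lemma~\ref{lemma: counting}, lists are now indexed by the $r$ edges of $K_N^{(l)}$. Fix the $N-l$ coordinates outside the edge whose entry is being replaced. Every other edge misses one of the $l$ free coordinates, so the remaining conditions cut out a rectangle in $E$. Since $n^{N-l}\cdot n^{l-1}=n^{N-1}$, the lemma holds unchanged. The proof of Theorem~\ref{theorem: containers} now applies with the same formulae for $\delta$, $n_0$ and $L$.
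\end{proof}

\section{Concluding remarks}\label{section: concluding}
Our argument uses one feature of complete host graphs: once the other vertices of a pattern are fixed, the possible positions of an edge form a rectangle, and a rectangle is described by only $2n$ bits. The container theorems of Section~\ref{subsection: short proofs} assume no such structure, and we do not reprove them. Nor do we address the results of~\cite{FOSU} on other host graphs, such as hypercubes, or on decorated graph limits.

Our bound on $\log|\TT|$ lies between that of~\cite{FOSU,FOU} and the bound $O(n^{2-2/(N+1)}\log n)$ that the general theorems of~\cite{BMS,ST15} provide. For $N=3$, the three exponents of $n$ are $9/5$ in~\cite{FOSU,FOU}, $5/3$ here and $3/2$ from the general theorems.

\begin{problem}
Can a single maximisation in the spirit of~\eqref{eq: objective}, followed by a counting lemma as simple as Lemma~\ref{lemma: counting}, attain the exponent $2-2/(N+1)$?
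\end{problem}

\end{document}
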